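\documentclass[3p]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{appendix}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}_\ast}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

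\title{Instability in Measure for Bounded Stationary Solutions of Reaction-Diffusion-ODE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded steady state of a reaction-diffusion-ODE system with positive spectral bound is known to be unstable in $L^\infty$. We prove that it is unstable in measure, and hence in every $L^p$. No spectral gap, growth condition or regularity of the steady state is needed. The result holds for nonlinearities of class $C^{1,\alpha}$, for every $\alpha>0$. It fails for $C^1$ nonlinearities, although we show that instability in $L^\infty$ persists in that class and is generic. We also determine when the destabilizing perturbations can be taken small in $C^N$ or in $C^\infty$. In terms of a piecewise modulus of continuity $\omega$ of the ODE Jacobian, the sharp condition is that $\liminf_{r\to0}\omega(r)\log(1/r)$ be finite or zero, respectively.
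\end{abstract}

\begin{keyword}
Reaction-diffusion-ODE system \sep stationary solution \sep nonlinear instability \sep essential spectrum \sep convergence in measure
\end{keyword}

\end{frontmatter}

\section{Introduction}

Models of pattern formation in tissues and ecosystems often combine diffusing species with immobile ones. The resulting reaction-diffusion-ODE systems have steady states with jumps, which must be studied in spaces of merely bounded functions \cite{HMCT,KMCT,MKS}. Kowall, Marciniak-Czochra and M\"unnich \cite{KMM} proved that a non-zero spectral bound of the linearization decides, by its sign, whether such a state is stable in $L^\infty$. For an immobile species, however, the uniform norm registers a change on an arbitrarily small set. Instability in $L^\infty$ therefore does not say that a pattern is visibly altered. Whether linearization also governs the dynamics in $L^p$ is left open in \cite[Section 3]{KMM}. This paper settles that question for spectrally unstable patterns.

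\subsection*{Mathematical challenges}

The spectrum of the linearization contains the eigenvalues of the ODE Jacobian at almost every point of the domain. Their real parts may fill an interval, so there need not be a spectral gap. Approximate eigenfunctions for the rightmost spectral value then typically concentrate on shrinking sets, and the solutions they generate become nonlinear while still small in $L^p$. Working directly in $L^p$ does not help, because the reaction terms are in general not differentiable there.

To obtain a deviation on a fixed portion of the domain, we make points with different growth rates leave the steady state simultaneously. The diffusing components disturb this synchronization, since they carry the perturbation from slow points to fast ones. We suppress this effect by making them vanish on a finite space-time grid. The number of conditions is small enough that they can be met by smooth data with small derivatives.

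\subsection*{State of the art}

For one ODE coupled to one reaction-diffusion equation, \cite[Theorem 2.11]{MKS} gives instability of discontinuous steady states under an autocatalysis condition which creates a spectral gap. The proof uses the two-norm theorem of \cite{FSV}, with perturbations small in $L^\infty$ and deviations measured in $L^2$. The gap is avoided in \cite{CMKS} for regular steady states, and in \cite[Theorem 3.7]{KMM} for all bounded ones. Both works follow Shatah and Strauss \cite{SS}, use a quadratic remainder, and obtain a deviation in the uniform norm only. For results on the stable side, see \cite{CKMS,HMCT,KMCT} and \cite[Theorem 3.3]{KMM}.

For abstract equations without a gap, differentiability of the nonlinearity does not suffice for the principle of linearized instability \cite{RS,RS2}; see also \cite{GTZ}. On the other hand, compact nonlinearities cannot compensate for unstable essential spectrum. This observation goes back to Sol\`a-Morales and is developed in \cite{MST}. Our nonlinearities are not compact, but our treatment of the coupling is a quantitative and spatially localized form of that idea.

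\subsection*{Problem formulation}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $\mathbf{D}^v$ be a diagonal matrix with positive diagonal entries. We study
\begin{equation}\label{sys}
\partial_t\bu=\mathbf{f}(\bu,\bv,x),\qquad
\partial_t\bv-\mathbf{D}^v\Delta\bv=\mathbf{g}(\bu,\bv,x)\quad\text{in }\Omega,\qquad
\partial_{\mathbf n}\bv=\mathbf 0\quad\text{on }\partial\Omega,
\end{equation}
where $\bu(x,t)\in\R^m$ and $\bv(x,t)\in\R^k$. We write $\mathbf h=(\mathbf f,\mathbf g)$, and $\nabla\mathbf h$ for its derivative with respect to $(\bu,\bv)$.

\begin{assumption}[$C^1$ nonlinearity]\label{ass1}
The function $\mathbf h$ is measurable in $x$ and continuously differentiable in $(\bu,\bv)$. For each bounded $B\subset\R^{m+k}$, both $\mathbf h$ and $\nabla \mathbf h$ are bounded on $B\times\Omega$, and the functions $\nabla\mathbf h(\cdot,x)$, $x\in\Omega$, are uniformly equicontinuous on $B$.
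\end{assumption}

\begin{assumption}[$C^{1,\alpha}$ nonlinearity]\label{ass2}
Assumption \ref{ass1} holds and, for some $\alpha\in(0,1]$, the functions $\nabla\mathbf h(\cdot,x)$ are $\alpha$-H\"older continuous on bounded sets, uniformly in $x$.
\end{assumption}

\noindent The hypothesis of \cite{KMM} is the case $\alpha=1$.

\subsection*{Main objectives of the work}

Consider any bounded steady state of \eqref{sys} with positive spectral bound. Our main result, Theorem \ref{thm:measure}, states that under Assumption \ref{ass2} there are arbitrarily small perturbations in $L^\infty$ which grow to a fixed size on a set of fixed measure. Until that moment, the solutions stay in a prescribed uniform neighborhood of the steady state. For piecewise H\"older continuous Jacobians, the perturbations can be chosen to tend to zero in $C^\infty$.

The second objective is the $C^1$ case. Theorem \ref{thm:generic} shows that, under Assumption \ref{ass1} alone, an open and dense set of perturbations in $C^N$ leads out of a fixed uniform neighborhood.

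One might hope to combine the best features of both theorems, that is, to obtain instability in measure from $C^\infty$-small data for all $C^1$ nonlinearities and all bounded steady states. We disprove this in two independent ways. Theorem \ref{thm:rough} and Corollary \ref{cor:sharp} identify the exact modulus of continuity that is needed for smooth data. Theorem \ref{thm:C1} gives a $C^1$ system with a steady state which is Lyapunov stable in every $L^p$, $p<\infty$, although the ODE subsystem is linearly unstable at every point.

\subsection*{Structure of the paper}

Section \ref{sec:lin} constructs synchronized solutions of the linearized system. Section \ref{sec:nonlin} contains the two instability theorems and the two counterexamples, and Section \ref{sec:appl} discusses models. The appendices contain an estimate for the heat semigroup and the analysis of a homoclinic loop.

\section{Linearization}\label{sec:lin}

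Fix a steady state $(\overline\bu,\overline\bv)\in L^\infty(\Omega)^{m+k}$. The perturbation $\xi=(\xi_1,\xi_2)=(\bu-\overline\bu,\bv-\overline\bv)$ solves
\begin{equation}\label{LN}
\partial_t\xi=\bL\xi+\mathbf N(\xi),\qquad
\bL=\begin{pmatrix}\bA(x)&\mathbf B_\ast(x)\\ \mathbf C_\ast(x)&\mathbf D^v\Delta+\mathbf D_\ast(x)\end{pmatrix},
\end{equation}
where the starred matrices are the blocks of $\nabla\mathbf h(\overline\bu(x),\overline\bv(x),x)$. We regard $\bL$ as an operator on $L^\infty(\Omega)^{m+k}$, complexified for spectral purposes. The semigroups generated by $\bL$ and $\mathbf D^v\Delta$ are denoted by $\bT(t)$ and $\bS(t)$.

Solutions are mild solutions as in \cite[Appendix C]{KMM}. They are unique and can be continued as long as they remain bounded. Duhamel's formula holds for $\xi$ with $\bT$ and for $\xi_2$ with $\bS$, and $\xi_1(x,\cdot)$ solves its ODE for almost every $x$. We put
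\[
s=s(\bL)=\sup\Re\sigma(\bL),\qquad a(x)=\max\Re\sigma(\bA(x)).
\]
The symbol $|\cdot|$ stands for the Euclidean norm, the induced matrix norm, or Lebesgue measure. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
A \emph{modulus} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. We set
\[
\Lambda(\omega)=\liminf_{r\to0}\,\omega(r)\log(1/r)\in[0,\infty].
\]
The matrix $\bA$ has \emph{piecewise modulus} $\omega$ if, for a suitable representative, almost every point of $\Omega$ has a neighborhood on which $|\bA(x)-\bA(y)|\le C\omega(|x-y|)$ for $x\ne y$ and some $C$.
\end{definition}

Jumps across a closed null set are thus allowed, and every H\"older modulus has $\Lambda=0$. We never assume any regularity of $\mathbf B_\ast,\mathbf C_\ast,\mathbf D_\ast$.

\subsection{Spectral properties}

We use the following known facts.

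\begin{proposition}[{\cite[Lemmas 2.6, 2.11, Propositions 2.3, 2.8, 2.14, B.1]{KMM}}]\label{known}
The operator $\bL$ is sectorial, with non-dense domain, and $\|\bT(t)\|\le C_\gamma\e^{(s+\gamma)t}$ on $L^\infty(\Omega)^{m+k}$ for every $\gamma>0$. Moreover, $\sigma(\bA)\subset\sigma(\bL)$. Every point of $\sigma(\bL)$ with real part greater than $s(\bA)=\operatorname{ess\,sup}a$ is an isolated eigenvalue of finite algebraic multiplicity.
\end{proposition}

For $s>0$, we distinguish the \emph{discrete case} $s>s(\bA)$ from the \emph{essential case} $s=s(\bA)$. In the discrete case, the spectrum on the line $\Re\mu=s$ is finite, and the remaining spectrum has positive distance from this line. The corresponding Riesz projection $\bP$ has finite rank. By \cite[Section 2.3]{Lunardi}, there is $s_-\in(0,s)$ with
\begin{equation}\label{gap}
\|\bT(t)(I-\bP)\|\le C\e^{s_-t},\qquad t\ge0.
\end{equation}

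\begin{lemma}\label{lem:test}
In the discrete case, $\bP\phi\neq0$ for some real-valued $\phi\in C_c^\infty(\Omega)^{m+k}$.
\end{lemma}

\begin{proof}
Let $\psi=\bP\psi\ne0$, and take uniformly bounded test functions $\phi^j\to\psi$ almost everywhere. For $\mu\in\rho(\bL)$, put $\zeta^j=(\mu-\bL)^{-1}(\phi^j-\psi)$. Both $\zeta^j$ and $\Delta\zeta^j_2$ are bounded in $L^\infty$, so $(\zeta^j_2)$ is precompact in $C(\overline\Omega)^k$ by the embedding recalled in Appendix \ref{app:heat}. Along any subsequence on which $\zeta_2^j$ converges, the functions
\[
\zeta_1^j=(\mu-\bA)^{-1}\big((\phi^j-\psi)_1+\mathbf B_\ast\zeta_2^j\big)
\]
converge boundedly almost everywhere. Since $\Delta$ is closed in $L^2$, the limit of $\zeta^j$ lies in $\ker(\mu-\bL)=\{0\}$. Thus $\zeta^j\to0$ in $L^1$. Integrating over the contour which defines $\bP$ gives $\bP\phi^j\to\psi$ in $L^1$. Hence the real or imaginary part of some $\phi^j$ has the required property.
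\end{proof}

In the essential case we work on a ball on which the eigenvalues of $\bA$ behave regularly.

\begin{lemma}\label{lem:ball}
Let $\bA$ be continuous on a non-empty open set $U$. There are a ball $B\subset U$, an integer $j\ge0$ and $c,C>0$ such that, for $x,y\in B$ and $t\ge0$,
\[
|a(x)-a(y)|\le C|\bA(x)-\bA(y)|,\qquad
c\le\frac{|\e^{t\bA(x)}|}{(1+t)^j\e^{ta(x)}}\le C .
\]
\end{lemma}

\begin{proof}
Choose a point of $U$ at which the number of distinct eigenvalues is maximal, and surround these eigenvalues by small disjoint circles. At nearby points, each circle encloses exactly one distinct eigenvalue $\mu_i(x)$. Its Riesz projection $\Pi_i$ and the value $\mu_i=\operatorname{tr}(\bA\Pi_i)/\operatorname{tr}\Pi_i$ are Lipschitz functions of $\bA(x)$. This proves the first estimate.

Within this neighborhood, choose a point at which the index set $\{i:\Re\mu_i(x)=a(x)\}$ has minimal cardinality. The index set is then constant on a smaller open set $V$. Let $j$ be the largest integer such that $(\bA-\mu_i)^j\Pi_i\ne0$ for one of these indices $i$ at some point of $V$. Let $B$ be a small ball around that point. The formula
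\[
\e^{t\bA}\Pi_i=\e^{t\mu_i}\sum_{l<m}\frac{t^l}{l!}(\bA-\mu_i)^l\Pi_i
\]
gives the upper bound, and also the lower bound for large $t$. For bounded $t$, use $|\e^{t\bA}|\ge\e^{ta}$.
\end{proof}

\subsection{Semigroup properties}

The next lemma says that polynomially many linear conditions make a solution of the heat equation locally negligible. Its proof is in Appendix \ref{app:heat}. We write $\Omega_T=\Omega\times[0,T]$ and
\[
U_\ell(x,t)=\{(y,\tau)\in\Omega_T:\ |y-x|<\ell,\ |\tau-t|<\ell\}.
\]

\begin{lemma}[Sampling]\label{lem:sample}
There are $\ell_0\in(0,1)$ and $b\ge1$, depending only on $\Omega$ and $\mathbf D^v$, with the following property. For $T\ge1$ and $0<\ell\le\min\{\ell_0,1/T\}$ there is a finite set $Z\subset\Omega_T$ with $k\,\#Z\le\ell^{-b}$ such that
\[
|w(x,t)|\le\ell\,\|(w,F)\|_{L^\infty(U_\ell(x,t))}+\e^{-1/\ell}\|(w,F)\|_{L^\infty(\Omega_T)},\qquad (x,t)\in\Omega_T,
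\]
whenever $F\in L^\infty(\Omega_T)^k$ and $w(t)=\int_0^t\bS(t-\tau)F(\tau)\dd\tau$ vanishes on $Z$.
\end{lemma}

We now decouple the ODE subsystem by choosing signs. The extreme point argument is the one familiar from Lindenstrauss' proof of Lyapunov's convexity theorem \cite{Lind}.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $s>0$. For every $K>0$ there is $C_K$ such that the following holds for $T\ge1$ and $\ell>0$ with $C_K\ell T^m\le1$. Let $\psi:\Omega\to[0,s]$ be continuous, with $\psi\ge a$ almost everywhere and
\[
T|\psi(x)-\psi(y)|\le K\quad\text{for }|x-y|\le\ell .
\]
Put $W(x,t)=\e^{-\psi(x)(T-t)}$. Let $\phi_1,\dots,\phi_d\in L^\infty(\Omega)^m$ vanish outside pairwise disjoint sets and satisfy $|\e^{t\bA}\phi_i|\le MW$ on $\Omega_T$. Then there is $r\in[-1,1]^d$, with $|r_i|=1$ for all but at most $\ell^{-b}$ indices, such that $\phi=\sum_ir_i\phi_i$ satisfies
\[
|\bT(t)(\phi,0)-(\e^{t\bA}\phi,0)|\le C_K\ell T^mMW\quad\text{on }\Omega_T .
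\]
\end{lemma}

\begin{proof}
For large $C_K$, Lemma \ref{lem:sample} applies and $sT\le1/(2\ell)$. Write $\xi(t)=\bT(t)(\phi,0)$. The condition $\xi_2|_Z=0$ consists of at most $\ell^{-b}$ homogeneous linear equations for $r$. Take an extreme point of the set of their solutions in $[-1,1]^d$. At most $\ell^{-b}$ of its coordinates lie in $(-1,1)$. Otherwise a non-zero solution supported on these coordinates could be added and subtracted.

Let $M'=\|\xi/W\|_{L^\infty(\Omega_T)}$, which is finite. We have $W\le\e^{K+s}W(x,t)$ on $U_\ell(x,t)$, and $W\le\e^{sT}W(x,t)$ on $\Omega_T$. Lemma \ref{lem:sample}, with $F=\mathbf C_\ast\xi_1+\mathbf D_\ast\xi_2$, gives
\[
|\xi_2|\le C\big(\ell+\e^{sT-1/\ell}\big)M'W\le C\ell M'W .
\]
Schur triangularization shows that $|\e^{t\bA(x)}|\le CT^{m-1}\e^{t\psi(x)}$ for $0\le t\le T$. Since $\e^{(t-\tau)\psi}W(\cdot,\tau)=W(\cdot,t)$, it follows that
\[
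|\xi_1(t)-\e^{t\bA}\phi|=\Big|\int_0^t\e^{(t-\tau)\bA}\mathbf B_\ast\xi_2(\tau)\dd\tau\Big|\le C\ell T^mM'W .
\]
Hence $M'\le M+C\ell T^mM'$. For large $C_K$ this yields $M'\le2M$, and the assertion follows.
\end{proof}

For a grid of open cubes $Q_i$ of side $h\le 1$, let $Q_i'$ be the concentric cube of side $h/2$. Let $\eta_i\in C_c^\infty(Q_i)$ be a rescaled copy of a fixed cut-off function, with $0\le\eta_i\le1$ and $\eta_i=1$ on $Q_i'$. Then $\|\eta_i\|_{C^N}\le C_Nh^{-N}$.

\begin{proposition}\label{prop:linear}
Let $0<\lambda<s$. There are $c_\ast,C_\ast>0$ and, for a sequence of times $T\to\infty$, functions $\phi^T\in L^\infty(\Omega)^m\times C(\overline\Omega)^k$ such that
\begin{equation}\label{sync}
\|\bT(t)\phi^T\|_\infty\le C_\ast\e^{-\lambda(T-t)}\quad(0\le t\le T),\qquad
\big|\{|\bT(T)\phi^T|\ge c_\ast\}\big|\ge c_\ast .
\end{equation}
If $\bA$ has piecewise modulus $\omega$, one can take $\phi^T\in C_c^\infty(\Omega)^{m+k}$. One can then also achieve $\|\phi^T\|_{C^N}\to0$ for a prescribed $N$ if $\Lambda(\omega)<\infty$, and for all $N$ simultaneously if $\Lambda(\omega)=0$.
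\end{proposition}

\begin{proof}
\emph{Discrete case.} Take $\phi$ from Lemma \ref{lem:test}. By the Jordan decomposition on the range of $\bP$, there is $j\ge0$ such that both the $L^1$ and the $L^\infty$ norm of $\bT(t)\bP\phi$ are comparable to $(1+t)^j\e^{st}$. Put $\phi^T=(1+T)^{-j}\e^{-sT}\phi$, which tends to zero in every $C^N$. By \eqref{gap}, the first estimate in \eqref{sync} holds, and $\|\bT(T)\phi^T\|_1\ge c$ for large $T$. These two bounds imply the second estimate.

\emph{Essential case, general coefficients.} The set $E=\{a>\lambda\}$ has positive measure. For $x\in E$, take an eigenvalue $\mu$ of $\bA(x)$ with $\Re\mu>\lambda$ and a unit eigenvector $\mathbf e$ with $|\Re \mathbf e|\ge1/\sqrt2$. The vector $w=\Re(\e^{-T\mu}\mathbf e)$ satisfies
\[
|\e^{t\bA(x)}w|<2\e^{-\lambda(T-t)}\quad(0\le t\le T),\qquad|\e^{T\bA(x)}w|>1/2 .
\]
These conditions are open in $w$. Let $w(x)$ be the first vector in an enumeration of $\mathbb Q^m$ which satisfies them. This defines a bounded measurable function on $E$.

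Put $\ell=\e^{-2sT}$ and divide $E$ into $d\ge2\ell^{-b}$ sets $E_i$ of equal measure. Apply Lemma \ref{lem:decouple} with $\phi_i=1_{E_i}w$, $\psi\equiv s$ and $M=2\e^{sT}$. The error is at most $CT^m\e^{-sT}\e^{-s(T-t)}$, and $|r_i|=1$ on at least half of $E$. Thus $\phi^T=(\phi,0)$ satisfies \eqref{sync} for large $T$.

\emph{Essential case, piecewise modulus $\omega$.} There is a non-empty open set on which $a>\lambda$ and $\bA$ has modulus $C\omega$. Inside it, take the ball $B$ of Lemma \ref{lem:ball}. Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on a smaller ball $B'$, and put $\psi=\chi a+(1-\chi)s$. Then $\max\{a,\lambda\}\le\psi\le s$ almost everywhere. For small $\ell$ and $|x-y|\le\ell$, we have $|\psi(x)-\psi(y)|\le C(\omega(\ell)+\ell)$. Consider any sequence of pairs $(T,\ell)$ with
\begin{equation}\label{pairs}
T\to\infty,\qquad T\omega(\ell)\le C,\qquad\ell T^m\to0 .
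\end{equation}

Let $Q_1,\dots,Q_d$ be the cubes of a grid of side $h=\ell^{b+1}$ which lie in $B'$, and let $x_i$ be their centers. Eventually their diameter is less than $\ell$, and $d\ge ch^{-n}\ge2\ell^{-b}$. For each $i$, there is a coordinate vector $\mathbf e^i\in\R^m$ such that
\[
|\e^{T\bA(x)}\mathbf e^i|\ge m^{-1/2}|\e^{T\bA(x)}|
\]
on a subset $Q_i''\subset Q_i'$ of measure at least $|Q_i'|/m$. Put $\phi_i=\eta_i\mathbf e^i/|\e^{T\bA(x_i)}|$. On $Q_i$ we have $\psi=a$ and $T|a(x)-a(x_i)|\le C$. Lemma \ref{lem:ball} therefore gives
\[
|\e^{t\bA}\phi_i|\le CW\quad\text{on }\Omega_T,\qquad|\e^{T\bA}\phi_i|\ge c\quad\text{on }Q_i'' .
\]
Lemma \ref{lem:decouple} now yields a test function $\phi^T=(\phi,0)$, with an error $o(1)W$. Since $W\le\e^{-\lambda(T-t)}$ and $|r_i|=1$ for at least half of the cubes, \eqref{sync} follows. Moreover,
\begin{equation}\label{CN}
\|\phi^T\|_{C^N}\le C_N\ell^{-(b+1)N}\e^{-\lambda T}.
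\end{equation}

Pairs satisfying \eqref{pairs} always exist: take $\ell$ small for each $T$. If $\Lambda(\omega)<\infty$, let $\ell\to0$ along a sequence realizing the lower limit, and put $T=\kappa\log(1/\ell)$ with $\kappa>(b+1)N/\lambda$. If $\Lambda(\omega)=0$, let in addition $\kappa\to\infty$ so slowly that $\kappa\,\omega(\ell)\log(1/\ell)\le1$ and $\kappa\le\log(1/\ell)$. In both cases \eqref{pairs} holds, and \eqref{CN} gives the asserted convergence.
\end{proof}

\section{Nonlinear stability analysis}\label{sec:nonlin}

As in \cite{FSV}, we measure the initial perturbation and the later deviation in different topologies.

\begin{definition}
Let $X$ be one of the spaces $L^\infty$, $C^N$ or $C^\infty$ of $\R^{m+k}$-valued functions on $\overline\Omega$. The steady state is \emph{$X$-unstable in measure} if there are $\eps>0$ and solutions $\xi^i$ of \eqref{LN} on intervals $[0,T_i]$ such that $\xi^i(0)\to0$ in $X$ and
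\begin{equation}\label{dev}
\big|\{x\in\Omega:|\xi^i(x,T_i)|\ge\eps\}\big|\ge\eps .
\end{equation}
\end{definition}

\subsection{Instability of steady states}

\begin{theorem}[Instability in measure]\label{thm:measure}
Let Assumption \ref{ass2} hold, and let $(\overline\bu,\overline\bv)$ be a bounded steady state of \eqref{sys} with $s(\bL)>0$. Given $\rho>0$ and $0<\lambda<s(\bL)$, there are $\eps>0$, times $T_i\to\infty$ and solutions $\xi^i$ of \eqref{LN} on $[0,T_i]$, with $\xi^i(0)\in L^\infty(\Omega)^m\times C(\overline\Omega)^k$, which satisfy \eqref{dev} and
\[
\|\xi^i(t)\|_\infty\le\rho\,\e^{-\lambda(T_i-t)},\qquad 0\le t\le T_i .
\]
In particular, the steady state is $L^\infty$-unstable in measure, and Lyapunov unstable in $L^p(\Omega)^m\times L^q(\Omega)^k$ for all $1\le p,q\le\infty$.

If $\bA$ has piecewise modulus $\omega$, one can take $\xi^i(0)\in C_c^\infty(\Omega)^{m+k}$, and the following holds.
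\begin{itemize}
\item[(i)] If $\Lambda(\omega)<\infty$, the steady state is $C^N$-unstable in measure for every $N\in\mathbb N$.
\item[(ii)] If $\Lambda(\omega)=0$, it is $C^\infty$-unstable in measure.
\end{itemize}
\end{theorem}

\begin{proof}
We combine Proposition \ref{prop:linear} with the usual bootstrap argument, compare \cite{SS}. Increasing $\lambda$, we may assume $s<s'<(1+\alpha)\lambda$ for some $s'$. Assumption \ref{ass2} gives $\|\mathbf N(\xi)\|_\infty\le C\|\xi\|_\infty^{1+\alpha}$ for $\|\xi\|_\infty\le1$. Let $\xi(0)=\delta\phi^T$, where $2C_\ast\delta\le\min\{\rho,1\}$. The difference
\[
\zeta(t)=\xi(t)-\delta\bT(t)\phi^T=\int_0^t\bT(t-\tau)\mathbf N(\xi(\tau))\dd\tau
\]
is continuous in $L^\infty$ and vanishes at $t=0$. As long as $t\le T$ and $\|\zeta(\tau)\|_\infty\le C_\ast\delta\e^{-\lambda(T-\tau)}$ on $[0,t]$, we have
\[
\|\zeta(t)\|_\infty\le C\int_0^t\e^{s'(t-\tau)}\big(\delta\e^{-\lambda(T-\tau)}\big)^{1+\alpha}\dd\tau\le C_1\delta^{1+\alpha}\e^{-\lambda(T-t)},
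\]
with $C_1$ independent of $T$ and $\delta$. Fix $\delta$ such that also $C_1\delta^\alpha\le\frac12\min\{c_\ast,C_\ast\}$. By continuity, the solution exists on $[0,T]$ and the estimate holds there. Thus $\|\xi(t)\|_\infty\le2C_\ast\delta\e^{-\lambda(T-t)}$, and $|\xi(T)|\ge c_\ast\delta/2$ on a set of measure at least $c_\ast$. The statements about the initial values follow from Proposition \ref{prop:linear}.
\end{proof}

For deviations in the uniform norm, neither H\"older continuity of $\nabla\mathbf h$ nor regularity of $\bA$ is needed. Let $\mathcal W_\rho\subset L^\infty(\Omega)^{m+k}$ be the set of initial values whose solution of \eqref{LN} is global and satisfies $\sup_{t\ge0}\|\xi(t)\|_\infty\le\rho$. It is closed by continuous dependence.

\begin{theorem}[Generic instability for $C^1$ nonlinearities]\label{thm:generic}
Let Assumption \ref{ass1} hold, and let $(\overline\bu,\overline\bv)$ be a bounded steady state with $s(\bL)>0$. For every $N\in\mathbb N$ there is $\rho>0$ with the following property. For each $\xi^0\in L^\infty(\Omega)^{m+k}$ there are test functions $\phi$ with arbitrarily small $C^N$ norm such that $\xi^0+\phi\notin\mathcal W_\rho$. In particular, $\mathcal W_\rho$ meets each of the spaces $L^\infty(\Omega)^{m+k}$, $L^\infty(\Omega)^m\times C(\overline\Omega)^k$, $C(\overline\Omega)^{m+k}$ and $C^N(\overline\Omega)^{m+k}$ in a closed, nowhere dense set.
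\end{theorem}

\begin{proof}
The difference $\zeta$ of two solutions starting in $\mathcal W_\rho$ is bounded by $2\rho$. It solves $\partial_t\zeta=\bL\zeta+\mathbf R(x,t)\zeta$, where $|\mathbf R|\le\eta$ and $\eta\to0$ as $\rho\to0$.

\emph{Discrete case.} Fix $\lambda\in(s_-,s)$ and let $M=\sup_{t\ge0}\e^{-\lambda t}\|\zeta(t)\|_\infty$. On the range of $\bP$, the semigroup extends to a group. Since $\zeta$ is bounded,
\[
\bP\zeta(t)=-\int_t^\infty\bT(t-\tau)\bP\,\mathbf R\zeta(\tau)\dd\tau,\qquad\text{so that}\qquad\|\bP\zeta(t)\|_\infty\le C\eta M\e^{\lambda t}.
\]
Estimating $(I-\bP)\zeta$ by \eqref{gap}, we obtain $M\le C\|\zeta(0)\|_\infty+C\eta M$. For small $\eta$, it follows that $\|\bP\zeta(0)\|_\infty\le C\eta\|\zeta(0)\|_\infty$. If $\rho$ is small, this excludes that $\zeta(0)$ is a non-zero multiple of the function $\phi$ from Lemma \ref{lem:test}. Hence each line $\xi^0+\R\phi$ meets $\mathcal W_\rho$ at most once.

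\emph{Essential case.} The essential range of $\bA$ is compact, so it contains a matrix $\mathbf A_0$ with spectral bound $s$. Split $\R^m=V_+\oplus V_-$ into the invariant subspaces belonging to the eigenvalues with real part equal to $s$ and less than $s$. Fix a small $\gamma>0$ with $16(b+1)N\gamma\le s$. There is a scalar product on $\R^m$ for which this splitting is orthogonal and
\[
\big|\langle\mathbf A_0y_+,y_+\rangle-s|y_+|^2\big|\le\tfrac\gamma2|y_+|^2,\qquad
\langle\mathbf A_0y_-,y_-\rangle\le(s-\tfrac{3\gamma}2)|y_-|^2,\qquad y_\pm\in V_\pm .
\]
We use it for the rest of the proof. If $y'=\mathbf A(t)y$ with $|\mathbf A(t)-\mathbf A_0|\le\gamma/2$, and $q=|y_+|^2-|y_-|^2$, then $q'\ge2(s-\gamma)q$ and $(|y|^2)'\le2(s+\gamma)|y|^2$. For a fixed unit vector $\mathbf e\in V_+$, the propagator $\mathbf U$ of this ODE therefore satisfies
\begin{equation}\label{cone}
|\mathbf U(t,0)\mathbf e|\ge\e^{(s-\gamma)t},\qquad|\mathbf U(t,\tau)|\le\e^{(s+\gamma)(t-\tau)},\qquad t\ge\tau\ge0 .
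\end{equation}
Choose a compact set $E\subset\Omega$ of positive measure on which $|\bA-\mathbf A_0|\le\gamma/4$. For small $\rho$, \eqref{cone} applies to the homogeneous part of the ODE for $\zeta_1(x,\cdot)$, $x\in E$. For small $\rho$, Proposition \ref{known} and Gronwall's lemma also give
\begin{equation}\label{lip}
\|\zeta(t)\|_\infty\le C\e^{(s+\gamma)t}\|\zeta(0)\|_\infty .
\end{equation}

Let $T$ be large, $\ell=\e^{-4\gamma T}$ and $h=\ell^{b+1}$. Translate a grid of side $h$ so that the cubes $Q_i'$ cover at least the fraction $2^{-n}$ of $E$. Then $d\ge|E|h^{-n}>\ell^{-b}$ of them meet $E$ in positive measure, and the corresponding $Q_i$ lie in $\Omega$. For $r\in\partial([-1,1]^d)$ put
\[
\phi_r=\e^{-sT/2}\Big(\sum_{i=1}^dr_i\eta_i\mathbf e,\,0\Big),\qquad\text{so that}\qquad\|\phi_r\|_{C^N}\le C\e^{-sT/4}.
\]
Suppose that all $\xi^0+\phi_r$ belong to $\mathcal W_\rho$. Let $\zeta^r$ be the difference of the solutions starting from $\xi^0+\phi_r$ and $\xi^0-\phi_r$. The map $r\mapsto\zeta^r_2|_Z$ is continuous and odd, and its values lie in a space of dimension less than $d$. By the Borsuk--Ulam theorem, it has a zero $r$. For this $r$, Lemma \ref{lem:sample} and \eqref{lip} yield
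\[
\|\zeta_2^r(t)\|_\infty\le C\ell\,\e^{-sT/2}\e^{(s+\gamma)t},\qquad0\le t\le T .
\]
Pick $i$ with $|r_i|=1$. For almost every $x\in E\cap Q_i'$, variation of constants and \eqref{cone} give
\[
|\zeta_1^r(x,T)|\ge\e^{-sT/2}\big(2\e^{(s-\gamma)T}-CT\e^{(s-3\gamma)T}\big).
\]
For large $T$ this contradicts the uniform bound on $\zeta^r$.
\end{proof}

\begin{remark}
The proof of exponential stability for $s(\bL)<0$ in \cite[Theorem 3.3]{KMM} uses only local Lipschitz continuity of $\mathbf N$ and the bound $\mathbf N(\xi)=o(\|\xi\|_\infty)$. With Theorem \ref{thm:generic}, the whole $L^\infty$ dichotomy of \cite{KMM} thus holds under Assumption \ref{ass1}.
\end{remark}

\subsection{Stabilization by roughness of the steady state}

The conditions on $\Lambda(\omega)$ in Theorem \ref{thm:measure} cannot be relaxed, even for the polynomial system
\begin{equation}\label{duffing}
\partial_tu_1=u_3u_2,\qquad\partial_tu_2=u_3(u_1-u_1^3),\qquad\partial_tu_3=0,\qquad\partial_tv=\Delta v-v
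\end{equation}
on $\Omega=(0,1)$. For every bounded measurable $a\ge1$, the function $(0,0,a,0)$ is a steady state. The eigenvalues of $\bA(x)$ are $0$ and $\pm a(x)$, so $s(\bL)\ge1$.

\begin{theorem}\label{thm:rough}
Let $\omega$ be a modulus with $\Lambda(\omega)>0$. There is $a:[0,1]\to[1,3/2]$ with $|a(x)-a(y)|\le C\omega(|x-y|)$ for which the steady state $(0,0,a,0)$ of \eqref{duffing} has the following property. For all $1\le p<\infty$ and $\eps>0$ there are $N\in\mathbb N$ and $\delta>0$ such that
\[
\|\xi(0)\|_{C^N}\le\delta\quad\Longrightarrow\quad\sup_{t\ge0}\|\xi(t)\|_p\le\eps .
\]
If $\Lambda(\omega)=\infty$, one can always take $N=1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the steady state.} Let $\Lambda_j>0$ be the infimum of $\omega(r)\log(1/r)$ over $0<r\le4^{-2^j}$. Put $q_j=\lceil\Lambda_j\rceil$ and $n_j=4^{2^jq_j}$. Then $n_j^2$ divides $n_{j+1}$, and $\omega(1/n_j)\ge c2^{-j}$. If $\Lambda(\omega)=\infty$, then $q_j\to\infty$. Define
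\[
a(x)=1+\sum_{j\ge1}2^{-j}\dist(n_jx,\mathbb Z).
\]
For $1/n_{j+1}<|x-y|\le1/n_j$ we have $|a(x)-a(y)|\le C2^{-j}\le C\omega(|x-y|)$, which proves the asserted continuity.

Let $I$ be an interval of the grid $n_j^{-1}\mathbb Z$. On $I$, the sum of the terms with index less than $j$ oscillates by at most $n_j^{-1/2}$, and $a$ oscillates by at most $2^{1-j}$. On a set $I\cap(x+n_{j+1}^{-1}\mathbb Z)$, the terms with index greater than $j$ are constant, while the $j$-th term runs through two arithmetic progressions of step $2^{-j}n_j/n_{j+1}$. Counting points and integrating over $x$, we find for every interval $J\subset\R$ that
\begin{equation}\label{spread}
\frac{|\{x\in I:a(x)\in J\}|}{|I|}\le2^{j+1}\big(|J|+n_j^{-1/2}\big)+\frac{2n_j}{n_{j+1}}=2^{j+1}|J|+o(1)\qquad(j\to\infty).
\end{equation}

\emph{Step 2: the planar flow.} Let $\Phi_\tau$ be the flow of $X(w)=(w_2,w_1-w_1^3)$. It conserves $H(w)=\frac12w_2^2-\frac12w_1^2+\frac14w_1^4$. Write $w^0=(u_1,u_2)(\cdot,0)$ and $u_3=a+\varphi$. Then
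\[
(u_1,u_2)(x,t)=\Phi_{t(a(x)+\varphi(x))}(w^0(x)).
\]
For small $\delta$, this function is uniformly bounded, and $|\varphi|,|v|\le\delta$. It therefore suffices to show, for a given $\eps>0$, that the set $\{|(u_1,u_2)(\cdot,t)|\ge2\eps\}$ has measure at most $\eps$ for all $t$. We need only consider $t\ge t_0$, with $t_0$ independent of the data, since bounded times are covered by decreasing $\delta$.

The level set $\{H=0\}$ consists of the origin and two homoclinic orbits. On each of them, $|w|\ge\eps/2$ holds only within a time interval of some length $K_0$. Put $K=16K_0/\eps$. By compactness and continuous dependence, every orbit with sufficiently small $|H|$ has the following property:
\begin{equation}\label{window}
\text{among times in an interval of length $K$, those with $|w|\ge\eps$ lie in an interval of length $K_0$.}
\end{equation}

We also need a derivative estimate. Let $\mathbf p(x)\ne0$ be a smooth curve near the origin and put $\mathcal E=H\circ\mathbf p$. We claim that
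\begin{equation}\label{frame}
|\partial_x\Phi_\tau(\mathbf p(x))|\le C\Big(\frac{|\mathbf p'|}{|\mathbf p|}+(1+\tau)\frac{|\mathcal E'|}{|\mathcal E|}\Big),\qquad\tau\ge0,
\end{equation}
where the last term is omitted if $\mathcal E\equiv0$. On $\{|H|\le1/8\}$, the quantity $|X(w)|=|\nabla H(w)|$ is comparable to $|w|$, and $|H(w)|\le C|w|^2$. Let $Y=\nabla H/|\nabla H|^2$ and $w=\Phi_\tau(\mathbf p(x))$. Conservation of $H$ gives $\partial_xw=\vartheta X(w)+\mathcal E'Y(w)$ with a scalar $\vartheta$, which is initially bounded by $C|\mathbf p'|/|\mathbf p|$. The variational equation reads $(\partial_\tau\vartheta)X=\mathcal E'(DX\,Y-DY\,X)$. Hence $|\partial_\tau\vartheta|\le C|\mathcal E'|/|w|^2\le C|\mathcal E'|/|\mathcal E|$, and \eqref{frame} follows.

\emph{Step 3: large times.} Choose $j$ with $K/2<2^{1-j}t\le K$, so that $n_j^{1/2}\ge\e^{q_jt/K}$. Below, $o(1)$ refers to $t\to\infty$ and is uniform in the data. On each interval of the grid $n_j^{-1/2}\mathbb Z$, replace $w^0$ by a Taylor polynomial $\mathbf p$ of degree at most $N-1$. By Gronwall's lemma, this changes $(u_1,u_2)(x,t)$ by at most $C\exp(C_0t-Nq_jt/K)$, with an absolute constant $C_0$. This is $o(1)$ if $N>C_0K$, and also if $N=1$ and $q_j\to\infty$.

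Subdivide this interval into intervals $I$ of length $1/n_j$. Discard those which come within $n_j^{-3/4}$ of a complex zero of $p_1$, $p_2$ or $\mathcal E$, ignoring polynomials which vanish identically. The discarded fraction is $O(Nn_j^{-1/4})$. On the other intervals, the right-hand side of \eqref{frame} is at most $CN(1+\tau)n_j^{3/4}$. Fix a point $x_I$ in such an interval. For $x\in I$ we obtain
\[
(u_1,u_2)(x,t)=\Phi_{t(a(x)+\varphi(x_I))}(\mathbf p(x_I))+o(1),
\]
which is also true if $\mathbf p\equiv0$. The first term on the right runs along a single orbit, over a time interval of length at most $K$. By \eqref{window}, the left-hand side has norm at least $2\eps$ only if $a(x)$ lies in a certain interval of length $K_0/t$. By \eqref{spread}, this happens on a fraction of $I$ which is at most $8K_0/K+o(1)=\eps/2+o(1)$. Summation over $I$ completes the proof.
\end{proof}

Theorems \ref{thm:measure} and \ref{thm:rough} together give the exact thresholds.

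\begin{corollary}\label{cor:sharp}
Fix a modulus $\omega$ and $N\in\mathbb N$. Consider all systems \eqref{sys} satisfying Assumption \ref{ass2}, and all their bounded steady states for which $s(\bL)>0$ and $\bA$ has piecewise modulus $\omega$. All of these are $C^N$-unstable in measure if and only if $\Lambda(\omega)<\infty$. All of them are $C^\infty$-unstable in measure if and only if $\Lambda(\omega)=0$.
\end{corollary}

\subsection{Stabilization by a continuously differentiable nonlinearity}

In Theorem \ref{thm:measure}, Assumption \ref{ass2} cannot be replaced by Assumption \ref{ass1}.

\begin{theorem}\label{thm:C1}
Let $\Omega=(0,1)$, $m=2$ and $k=1$. There are bounded, globally Lipschitz nonlinearities of class $C^1$, satisfying Assumption \ref{ass1}, for which zero is a steady state of \eqref{sys} with
\[
\bA(x)=\operatorname{diag}(x,-2x),\qquad s(\bL)=1,
\]
and zero is Lyapunov stable in $L^p(\Omega)^3$ for every $1\le p<\infty$.
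\end{theorem}

As in the abstract examples of \cite{RS,RS2}, the nonlinearity acts on widely separated scales of amplitude. Here it cannot stop pointwise growth, by Theorem \ref{thm:generic}. Instead, it prevents synchronization. Once $v$ reaches one of the scales, it drives most points to positive values of comparable size. These points then travel along a homoclinic loop at different speeds, and only a few of them are far from zero at any given time.

\begin{proof}
\emph{Construction.} Write $\bu=(y,z)$ and $\mathbf e_1=(1,0)$. Choose $\mathbf F\in C_c^\infty(\R^2)^2$ with $\mathbf F(y,z)=(y,-2z)$ on $[-2,2]^2$, such that the orbit which leaves this square at $(2,0)$ first returns to it at $(0,2)$. Let $\chi\in C_c^\infty((-2,2)^2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]^2$.

Put $\nu_j=4^{-j}$ and $r_0=1$. Numbers $R_j\ge2$ and $r_j>0$ with $R_jr_j\le r_{j-1}/200$ will be fixed recursively. For $j\ge1$, take smooth functions $G_j,\beta_j$ on $\R$ as follows.
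\begin{itemize}
\item $G_j$ vanishes on $(-\infty,r_j/2]$, equals $\nu_jv$ on $[r_j,R_jr_j]$ and is constant on $[2R_jr_j,\infty)$. Moreover, $0\le G_j'\le3\nu_j$.
\item $\beta_j$ is supported in $[r_j/2,r_{j-1}/2]$, equals $\nu_jv$ on $[r_j,2R_jr_j]$ and equals $-\nu_jv$ on $[4R_jr_j,r_{j-1}/4]$. Moreover, $|\beta_j(v)|\le\nu_j|v|$ and $|\beta_j'|\le C\nu_j$.
\end{itemize}
The sums $G=\sum_jG_j$ and $\beta=\sum_j\beta_j$ are of class $C^1$, and they vanish at $0$ together with their derivatives. The function $G$ is non-decreasing, and $0\le G(v)\le\min\{|v|,1\}$. We consider
\begin{equation}\label{example}
\partial_t\bu=x\Big[\mathbf F(\bu)+\big(\chi(\bu)G(v)+\chi(2\bu)G(-y)\big)\mathbf e_1\Big],\qquad
\partial_tv=\partial_x^2v+\beta(v)+G(|\bu|).
\end{equation}
The linearization at zero has the stated block $\bA$, and $\mathbf B_\ast,\mathbf C_\ast,\mathbf D_\ast$ vanish. Thus $s(\bL)=1$. Put
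\[
\mathcal M(t)=\int_0^1\min\{|\bu(x,t)|,1\}\dd x,\qquad\eps_j=c_0\nu_jr_{j-1},
\]
where $c_0\in(0,1)$ is a small absolute constant.

\medskip\noindent\emph{Claim.} Given $r_{j-1}$, one can choose $R_j$ and $r_j$ such that the following holds, whatever the later choices. If $\|v(t)\|_\infty<r_j$ and $\mathcal M(t)\le\eps_j$ for $0\le t\le2$, then $\|v(t)\|_\infty\le r_{j-1}/4$ and $\mathcal M(t)\le\eps_j$ for all $t\ge0$.
\medskip

We first deduce the theorem. The Neumann heat kernel of $(0,1)$ is at most $C(1+t^{-1/2})$, and it is bounded below by a positive constant for $t\ge1$. Since the nonlinearities are globally Lipschitz, data of $L^p$ norm $\delta$ have global solutions with
\[
\|(\bu,v)(t)\|_p\le C\delta\quad(0\le t\le3),\qquad\|v(t)\|_\infty\le C\delta\quad(1\le t\le3).
\]
For any $j$, the claim therefore applies from time $1$ on if $\delta$ is small. The right-hand side of the ODE vanishes for $|\bu|\ge\rho_0$, with some $\rho_0\ge1$. Hence $|\bu(x,t)|\le\max\{\rho_0,|\bu(x,0)|\}$, and $\|\bu(t)\|_p^p\le\delta^p+\rho_0^p\mathcal M(t)$. Since $\eps_j,r_j\to0$, stability follows.

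It remains to prove the claim. We omit the index $j$ and write $r_+=r_{j-1}$.

\emph{Step 1: bounds for $v$.} By comparison, $v\ge-r$, and thus $\beta(v)\ge-(v+r)$. The lower bound for the heat kernel gives an absolute constant $c_1\in(0,1)$ with
\begin{equation}\label{lower}
v(x,t)+r\ge c_1\int_{t-2}^{t-1}\|G(|\bu(\tau)|)\|_1\dd\tau,\qquad t\ge2 .
\end{equation}
Let $t^\ast\in(2,\infty]$ be the first time at which $\max v=r_+/4$. For $v\le r_+/4$ we have $\beta(v)\le-\nu v+8\nu Rr$. The upper bound for the heat kernel gives
\[
v(x,t)\le9Rr+C\nu^{-1}\sup_{\tau\le t}\mathcal M(\tau),\qquad t<t^\ast .
\]
If $\mathcal M\le\eps$ on $[0,t^\ast)$ and $c_0$ is small, the right-hand side is at most $r_+/8$, which forces $t^\ast=\infty$. It thus suffices to bound $\mathcal M(t)$ for $2\le t<t^\ast$. From now on, all times are less than $t^\ast$. In particular, $G(v)\le\kappa$, where $\kappa\in[\nu r,2Rr]$ is the constant value of $G$ on $[2Rr,r_+/2]$.

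\emph{Step 2: choice of parameters.} Take a geometric sequence $\eps/4=\lambda_0<\dots<\lambda_I=1$ with $I\ge2$ and $(1-\nu/2)\lambda_{i+2}\le\lambda_i$. Note that $\lambda_0\le\nu$. Put
\begin{gather*}
d=\min\Big\{\frac\eps4,\frac{\lambda_1-\lambda_0}2\Big\},\qquad M=\frac2{c_1\nu d},\\
\mu_0=1,\qquad t_i=\frac{2(\e^2M+1)}{\lambda_0\nu\mu_i},\qquad\mu_{i+1}=\frac{c_1\nu d}2\,\e^{-t_i-2},\\
T=\max_{i\le I-2}t_i,\qquad R=M\e^{T+2},\qquad T'=\nu^{-1}\log(2R)>T .
\end{gather*}
These numbers depend only on $\nu$ and $\eps$. So do the constants denoted by $C_j$ below. The number $r$ will be chosen sufficiently small in terms of them.

\emph{Step 3: most points are small when $v$ reaches the scale $r$.} For $|\bu|\le1/2$, the ODE reads
\begin{equation}\label{inner}
\partial_ty=x\big(y+G(-y)+G(v)\big),\qquad\partial_tz=-2xz .
\end{equation}
Let $t\ge2$ be a time with $\min v(\cdot,t)\le r$. By \eqref{lower}, there is $\tau\in[t-2,t-1]$ with $\|G(|\bu(\tau)|)\|_1\le2r/c_1$. Since $G\ge\nu Mr$ on $[Mr,\infty)$, we have $|\bu(x,\tau)|\le Mr$ outside a set of measure at most $d$. Call the remaining points \emph{good}. We use $|y+G(-y)|\le|y|$ and $0\le G(v)\le2Rr$ in \eqref{inner}. For small $r$, this gives at good points
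\begin{equation}\label{good}
y(x,t+t')\ge-Mr\e^{t'+2},\qquad|\bu(x,t+t')|\le4Rr\e^{t'+2}\le\eps/4,\qquad0\le t'\le T' .
\end{equation}
Thus $\mathcal M\le\eps$ on $[t,t+T']$.

This proves the claim unless $\min v$ reaches $r$ at a first time $t_\circ$ with $t_\circ+T'<t^\ast$. In that case, we fix the good set belonging to $t=t_\circ$ and shift time so that $t_\circ=0$. By comparison,
\begin{equation}\label{ratchet}
v(x,t)\ge\min\{r\e^{\nu t},2Rr\},\qquad t\ge0 .
\end{equation}

\emph{Step 4: good points become positive.} We show by induction, for $0\le i\le I-2$, that
\begin{align*}
(\mathrm A_i)&\qquad v(x,t)\ge\mu_ir\e^{\lambda_it}&&\text{for $0\le t\le T$ and all $x$},\\
(\mathrm B_i)&\qquad y(x,t)\ge r\e^{x(t-t_i)}&&\text{for $t_i\le t\le T$ and good $x\in[\lambda_0,\lambda_{i+2}]$}.
\end{align*}
Statement $(\mathrm A_0)$ follows from \eqref{ratchet}.

Assume $(\mathrm A_i)$, and put $\tilde v=\min\{v,Rr\}$. At good points and for $0\le t\le T$, we have $r\le\max\{-y,\tilde v\}\le Rr$, by \eqref{good} and \eqref{ratchet}. Therefore
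\[
G(-y)+G(v)\ge\nu\max\{-y,\tilde v\}\ge\tfrac\nu2\big(-y+\mu_ir\e^{\lambda_it}\big).
\]
For good $x\in[\lambda_0,\lambda_{i+2}]$, the rate $\vartheta=x(1-\nu/2)$ is at most $\lambda_i$. Hence \eqref{inner} gives $\partial_t(\e^{-\vartheta t}y)\ge\lambda_0\nu\mu_ir/2$. As $y(x,0)\ge-\e^2Mr$, we obtain $y(x,t_i)\ge r$. Together with $\partial_ty\ge xy$, this proves $(\mathrm B_i)$.

Assume $(\mathrm B_i)$. The good points in $[\lambda_{i+1},\lambda_{i+2}]$ have measure at least $d$. At these points, $G(|\bu|)\ge\nu r\e^{\lambda_{i+1}(t-t_i)}$ for $t_i\le t\le T$. By \eqref{lower},
\[
2v\ge v+r\ge c_1d\nu r\,\e^{\lambda_{i+1}(t-t_i-2)},\qquad t_i+2\le t\le T .
\]
This gives $(\mathrm A_{i+1})$ for these times. For earlier times, it follows from $v\ge r$.

\emph{Step 5: desynchronization.} By $(\mathrm B_{I-2})$, \eqref{inner} and \eqref{good}, every good $x\ge\lambda_0$ satisfies
\[
r\le y(x,T')\le C_jr,\qquad|z(x,T')|\le C_jr .
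\]
For $t\ge T'$ we have $G(v)\equiv\kappa$, by \eqref{ratchet}. In the variable $\tau=x(t-T')$, the function $\bu(x,\cdot)$ thus solves \eqref{loop} as long as it avoids $(-1,0)\times(-1,1)$. It reaches the line $y=1$ at a time $\tau$ with $|\tau-\log(1/\kappa)|\le C_j$. At that time, $|z|\le C_jr^3\le\kappa^{3/2}$ for small $r$. Lemma \ref{lem:loop} applies from then on. With the number $P=\log(1/\kappa)+O(1)$ of that lemma, we conclude that
\[
|\bu(x,t)|\le C_j\exp\big(-\dist(x(t-T'),\{P,2P,\dots\})\big),\qquad t\ge T' .
\]
The mean value of $\exp(-\dist(\cdot,\{P,2P,\dots\}))$ over any interval $[0,\tau]$ is at most $4/P$. Integration over $x$ therefore gives
\[
\mathcal M(t)\le d+\lambda_0+4C_j/P .
\]
Since $P\to\infty$ as $r\to0$, this is at most $\eps$ for small $r$. The claim is proved.
\end{proof}

\begin{remark}
Theorems \ref{thm:measure} and \ref{thm:C1} decide every H\"older exponent $0\le\alpha\le1$. We have not determined the optimal modulus of $\nabla\mathbf h$ between mere continuity and H\"older continuity. We also make no claim about the dynamics in $L^p$ when $s(\bL)\le0$.
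\end{remark}

\section{Applications}\label{sec:appl}

The component $\overline\bv$ of a bounded steady state is H\"older continuous, by the embedding recalled in Appendix \ref{app:heat}. This makes the condition $\Lambda(\omega)=0$ easy to verify.

\subsection{Regular patterns}

Let $\mathbf h$ be of class $C^2$ and independent of $x$. A bounded steady state is called regular in \cite{CMKS} if $\overline\bu$ is a $C^2$ function of $\overline\bv$. In this case $\bA$ is H\"older continuous. By Theorem \ref{thm:measure}, every regular steady state with $s(\bL)>0$ is $C^\infty$-unstable in measure. This applies in particular under the autocatalysis condition $s(\bA)>0$ of \cite{CMKS,MKS}, even if autocatalysis occurs only in part of the domain.

\subsection{DDI-hysteresis model}

The model of \cite{HMCT} combines diffusion-driven instability (DDI) with hysteresis. It has $m=k=1$ and
\[
f(u,v)=-u-uv+\frac{m_1u^2}{1+k_0u^2},\qquad g(u,v)=-\mu v-uv+\frac{m_2u^2}{1+k_0u^2},
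\]
with positive parameters and $m_1>2\sqrt{k_0}$. The branches of $f=0$ are $u=0$ and
\[
u_\pm(v)=\frac{m_1\pm\sqrt{m_1^2-4k_0(1+v)^2}}{2k_0(1+v)} .
\]
The following statement strengthens \cite[Theorem 4.5]{KMM}.

\begin{corollary}
A bounded non-negative steady state with $0<\overline u<k_0^{-1/2}$ on a set of positive measure is $L^\infty$-unstable in measure. If almost every point has a neighborhood on which $\overline u$ follows a single branch, the steady state is $C^\infty$-unstable in measure.
\end{corollary}

\begin{proof}
Where $\overline u>0$, the equation $f=0$ gives
\[
A_\ast=(1+\overline v)\,\frac{1-k_0\overline u^2}{1+k_0\overline u^2}.
\]
Hence $s(\bL)\ge s(A_\ast)>0$. Each branch is H\"older continuous in $v$, including at the fold. Under the additional hypothesis, $A_\ast$ therefore has a piecewise H\"older modulus. Both assertions follow from Theorem \ref{thm:measure}.
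\end{proof}

\begin{appendices}

\section{Heat semigroup}\label{app:heat}

We use two standard facts about the Neumann Laplacian on a bounded Lipschitz domain. First, its semigroup is contractive on $L^\infty$, and its kernel lies between $0$ and $Ct^{-n/2}\e^{-c|x-y|^2/t}$ for $0<t\le1$ \cite[Theorem 3.2.9]{Davies}. Second, for large finite $p$, the semigroup is analytic on $L^p$ and the domain of its generator embeds into $C^{0,\theta}(\overline\Omega)$ for some $\theta\in(0,1)$; see \cite{Nittka} and \cite[Proposition A.1, Lemma A.2]{KMM}. The second fact implies
\begin{equation}\label{smooth}
\|\bS(t)\phi\|_{C^{0,\theta}}\le Ct^{-1}\|\phi\|_\infty,\qquad\|\partial_t\bS(t)\phi\|_\infty\le Ct^{-2}\|\phi\|_\infty,\qquad0<t\le1 .
\end{equation}
In particular, the function $w$ in Lemma \ref{lem:sample} is continuous.

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Put $\tau_0=\ell^4$ and $h=\ell^{10/\theta}$. Let $Z$ be the product of an $h$-net of $\Omega$ and a grid in $[0,T]$ of mesh at most $h$ which contains both endpoints. We can arrange that $k\,\#Z\le CTh^{-n-1}$. For small $\ell\le 1/T$, this is at most $\ell^{-b}$ with $b=2+10(n+1)/\theta$.

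Fix $(x,t)\in\Omega_T$, and let $B$ be the ball of radius $\ell$ about $x$. By the kernel bound, there is $c_2>0$ such that
\begin{equation}\label{tail}
|(\bS(\tau)1_{\Omega\setminus B}\phi)(x')|\le C\e^{-c_2/\ell^2}\|\phi\|_\infty\qquad\text{for }|x'-x|\le\ell/2,\quad 0<\tau\le2\tau_0 .
\end{equation}
Let $M_1$ and $M_2$ be the local and the global norm of $(w,F)$ in the statement, and put $R=\ell^2M_1+\e^{-c_2/\ell^2}M_2$. It suffices to prove $|w(x,t)|\le CR$. For $t\le\tau_0$, this follows by splitting $F=1_BF+1_{\Omega\setminus B}F$ and using \eqref{tail}.

For $t>\tau_0$, let $\phi=1_Bw(t-\tau_0)$, so that $\|\phi\|_\infty\le M_1$. Consider $(x',t')\in\Omega_T$ with $|x'-x|\le h$ and $t\le t'\le t+h$. Duhamel's formula from time $t-\tau_0$, together with the same splitting, gives
\[
|w(x',t')-(\bS(t'-t+\tau_0)\phi)(x')|\le CR .
\]
By \eqref{smooth},
\[
|(\bS(t'-t+\tau_0)\phi)(x')-(\bS(\tau_0)\phi)(x)|\le C(h\tau_0^{-2}+h^\theta\tau_0^{-1})M_1\le C\ell^2M_1 .
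\]
Apply these estimates once with $(x',t')=(x,t)$, and once with $(x',t')\in Z$, where $w$ vanishes. This yields $|w(x,t)|\le CR$.
\end{proof}

\section{A forced homoclinic loop}

Let $\mathbf F$ and $\chi$ be as in the proof of Theorem \ref{thm:C1}. We apply the classical return map analysis of an attracting saddle loop to the planar equation
\begin{equation}\label{loop}
w'=\mathbf F(w)+\kappa\chi(w)\mathbf e_1 .
\end{equation}

\begin{lemma}\label{lem:loop}
For small $\kappa>0$ there is $P=\log(1/\kappa)+O(1)$ with the following property. A solution of \eqref{loop} with $w(0)=(1,z)$ and $|z|\le\kappa^{3/2}$ avoids $(-1,0)\times(-1,1)$ for $\tau\ge0$, and satisfies
\[
|w(\tau)|\le C\e^{-\dist(\tau,P\mathbb Z)},\qquad\tau\ge0,
\]
with $C$ independent of $\kappa$ and $z$.
\end{lemma}

\begin{proof}
For small $|z|$ and $|\kappa|$, the orbit stays outside $(-1,1)^2$ until it reaches a point $(\pi(z,\kappa),1)$ at a time $\tau_{\mathrm{out}}(z,\kappa)$. By transversality, both functions are smooth, and $\pi(0,0)=0$. For $z=0$, the orbit follows the first axis to $(2,0)$ and returns at $(0,2)$. After that, its first component solves $y'=y+\kappa\chi$. Hence $\partial_\kappa\pi(0,0)>0$, and
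\[
c\kappa\le\pi(z,\kappa)\le C\kappa\qquad\text{for }|z|\le\kappa^{3/2}.
\]
In $[-1,1]^2$, the equation is $y'=y+\kappa$, $z'=-2z$. Thus $y$ stays positive there, and the orbit leaves this square at $(1,\mathcal R(z))$ at time $\Theta(z)$, where
\[
\mathcal R(z)=\Big(\frac{\pi(z,\kappa)+\kappa}{1+\kappa}\Big)^2,\qquad
\Theta(z)=\tau_{\mathrm{out}}(z,\kappa)+\log\frac{1+\kappa}{\pi(z,\kappa)+\kappa}.
\]
The map $\mathcal R$ sends $[-\kappa^{3/2},\kappa^{3/2}]$ into itself, with Lipschitz constant $C\kappa\le1/2$. The Lipschitz constant of $\Theta$ is at most $C/\kappa$. Let $z_\ast$ be the fixed point of $\mathcal R$, and put $P=\Theta(z_\ast)$. Summing a geometric series, we see that the successive exit times $0=\tau_0<\tau_1<\dots$ satisfy $|\tau_i-iP|\le C\kappa^{1/2}$. The explicit solution in the square and the boundedness of $\tau_{\mathrm{out}}$ give
\[
|w(\tau)|\le C\big(\e^{-2(\tau-\tau_i)}+\e^{-(\tau_{i+1}-\tau)}\big),\qquad\tau_i\le\tau\le\tau_{i+1}.
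\]
This proves the lemma.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{CKMS} S. Cygan, G. Karch, A. Marciniak-Czochra, K. Suzuki, Stable discontinuous stationary solutions to reaction-diffusion-ODE systems, arXiv:2111.01214.

\bibitem{CMKS} S. Cygan, A. Marciniak-Czochra, G. Karch, K. Suzuki, Instability of all regular stationary solutions to reaction-diffusion-ODE systems, arXiv:2105.05023.

\bibitem{Davies} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.

\bibitem{FSV} S. Friedlander, W. Strauss, M. Vishik, Nonlinear instability in an ideal fluid, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997) 187--209.

\bibitem{GTZ} T. Gallay, B. Texier, K. Zumbrun, On nonlinear stabilization of linearly unstable maps, J. Nonlinear Sci. 27 (2017) 1641--1666.

\bibitem{HMCT} S. H\"arting, A. Marciniak-Czochra, I. Takagi, Stable patterns with jump discontinuity in systems with Turing instability and hysteresis, Discrete Contin. Dyn. Syst. 37 (2017) 757--800.

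\bibitem{KMCT} A. K\"othe, A. Marciniak-Czochra, I. Takagi, Hysteresis-driven pattern formation in reaction-diffusion-ODE systems, Discrete Contin. Dyn. Syst. 40 (2020) 3595--3627.

\bibitem{KMM} C. Kowall, A. Marciniak-Czochra, F. M\"unnich, Stability results for bounded stationary solutions of reaction-diffusion-ODE systems, arXiv:2201.12748.

\bibitem{Lind} J. Lindenstrauss, A short proof of Liapounoff's convexity theorem, J. Math. Mech. 15 (1966) 971--972.

\bibitem{Lunardi} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.

\bibitem{MKS} A. Marciniak-Czochra, G. Karch, K. Suzuki, Instability of Turing patterns in reaction-diffusion-ODE systems, J. Math. Biol. 74 (2017) 583--618.

\bibitem{MST} V. M\"uller, R. Schnaubelt, Y. Tomilov, On growth and instability for semilinear evolution equations: an abstract approach, arXiv:2211.15121.

\bibitem{Nittka} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, J. Differential Equations 251 (2011) 860--880.

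\bibitem{RS} H. M. Rodrigues, J. Sol\`a-Morales, An example on Lyapunov stability and linearization, arXiv:1902.02111.

\bibitem{RS2} H. M. Rodrigues, J. Sol\`a-Morales, A new example on Lyapunov stability, arXiv:2011.02936.

\bibitem{SS} J. Shatah, W. Strauss, Spectral condition for instability, Contemp. Math. 255 (2000) 189--198.

\end{thebibliography}

\end{document}
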